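\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nq}{\nabla^{\mathrm Q}}
\newcommand{\Fh}{F^{1/2}}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{ran}}
\newcommand{\Span}{\operatorname{span}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
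\numberwithin{equation}{section}

\begin{document}

\title{Brenier's Theorem for Quantum Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caglioti, Golse and Paul showed that optimal couplings for the quantum analogue of the quadratic Wasserstein distance have a gradient structure, assuming that the Kantorovich potentials are bounded and satisfy the dual constraint on the whole form domain of the cost. We remove both assumptions. Any two density operators of finite energy have, after centering, self-adjoint Kantorovich potentials, and these characterize the optimal couplings. The quantum Brenier equation holds whenever the first density is injective, the second being arbitrary. We determine exactly the densities for which its finite difference form holds with every target, and show that the equation can fail when the kernel has dimension one. The uniqueness part of Brenier's theorem is false in the quantum setting, even for densities comparable to a Gibbs state.
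\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be Borel probability measures on $\bR^n$ with finite second moments. The couplings $\pi$ of $\mu$ and $\nu$ which minimize $\iint|z-z'|^2\pi(dzdz')$ are described by three statements, due to Knott and Smith \cite{KS} and to Brenier \cite{Brenier} (see Theorem 2.12 in \cite{Villani}).

\smallskip\noindent
(I) There is a convex function $a$, with Legendre transform $a^*$, such that $\pi$ is optimal if and only if Young's inequality $a(z)+a^*(z')\ge z\cdot z'$ is an equality $\pi$-a.e.

\noindent
(II) If $\mu$ has a density, every optimal $\pi$ satisfies $(z'-\nabla a(z))\pi(dzdz')=0$.

\noindent
(III) If $\mu$ has a density, the optimal coupling is unique.

\smallskip
A quantum version of this problem was introduced by Golse, Mouhot and Paul \cite{GMP}. On $\fH:=L^2(\bR^d)$, let $Q_j$ be multiplication by $x_j$, let $P_j:=-i\hbar\partial_{x_j}$, and set
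$$
Z:=(Q_1,\dots,Q_d,P_1,\dots,P_d),\qquad Y:=(P_1,\dots,P_d,-Q_1,\dots,-Q_d),
$$
$$
H:=\sum_{j=1}^{2d}Z_j^2,\qquad C:=\sum_{j=1}^{2d}(Z_j\otimes I-I\otimes Z_j)^2,\qquad\nq_j:=\tfrac i\hbar[Y_j,\,\cdot\,].
$$
Let $\cD_2$ be the set of density operators $R$ on $\fH$ with $\Tr(RH)<\infty$, and $\cD_4$ the set of those with $\Tr(RH^2)<\infty$. For $R,S\in\cD_2$, let $\cC(R,S)$ be the set of density operators $F$ on $\fH\otimes\fH$ with partial traces $\Tr_2F=R$ and $\Tr_1F=S$, and
$$
MK_\hbar(R,S)^2:=\inf_{F\in\cC(R,S)}\Tr(FC).
$$
Caglioti, Golse and Paul proved (Theorem 2.2 in \cite{CGP}) that this infimum is attained, and that
\begin{equation}\label{Dual}
MK_\hbar(R,S)^2=\sup\Tr(RA+SB),
\end{equation}
where $A,B$ range over the bounded self-adjoint operators such that $A\otimes I+I\otimes B\le C$ on the form domain of $C$. Their analogue of (II), Theorem 2.6 (1) in \cite{CGP}, states that if the supremum is attained by such a bounded pair, then every optimal coupling satisfies
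\begin{equation}\label{Bren}
\Fh\big(I\otimes Z_j-\nq_j\cA\otimes I\big)\Fh=0,\qquad j=1,\dots,2d,
\end{equation}
with $\cA=\frac12(H-A)$. They obtain a different formula when $R$ and $S$ have finite rank.

The boundedness assumption is restrictive: it fails for two Gibbs states of the harmonic oscillator at different temperatures (Section \ref{S-Ex}). For general $R$ and $S$, Theorem 2.4 in \cite{CGP} gives maximizers which are only quadratic forms on $\Ran R^{1/2}$ and $\Ran S^{1/2}$. These satisfy the constraint only on finite combinations of tensor products of eigenvectors of $R$ and $S$, and \eqref{Bren} is not obtained for them.

\smallskip
In this article we decide which of (I), (II) and (III) hold for quantum densities.

Statement (I) holds for all $R,S\in\cD_2$. After a translation which centers the densities, the potentials can be chosen self-adjoint and bounded below, and they satisfy the constraint everywhere (Theorem \ref{T-Pot}). The main point is that the optimality condition forces the limiting quadratic forms to be closable.

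Statement (II) holds for every injective $R\in\cD_2$ and every $S\in\cD_2$, with no assumption on the potentials (Theorem \ref{T-Bren}). The gradient is a limit of difference quotients, and is an ordinary commutator when $R,S\in\cD_4$. The result comes from one identity, valid for all $R$ and $S$, which contains both formulas of \cite{CGP}. Theorem \ref{T-Range} describes how far injectivity can be relaxed. Its classical counterpart is Gigli's converse to Brenier's theorem \cite{Gigli}.

Statement (III) is false, and no lower bound on the densities can restore it. Every $\sigma\in\cD_2$ is dominated by a multiple of some $R\in\cD_2$ which has infinitely many optimal couplings with itself (Theorem \ref{T-NU}).

These theorems are stated in Section \ref{S-Main} and proved in Sections \ref{S-Pot} to \ref{S-NU}. Section \ref{S-Ex} contains an example, and the Appendix collects some standard facts on quadratic forms. The only result of \cite{CGP} used in the proofs is the duality theorem recalled above. Two ideas also come from that paper: the compactness argument of Section \ref{SS-Limit}, and the derivation of \eqref{Bren} by taking a commutator in the equality case of the constraint.

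\smallskip
We end this introduction with related work. Golse and Paul \cite{GP} describe optimal transport between a classical and a quantum density, again for bounded potentials; see also the lectures \cite{Golse}. Bunth, Pitrik, Titkos and Virosztek \cite{BPTV} extend the duality theorem to the framework of De Palma and Trevisan \cite{DPT}, and observe that the dual problem may have no maximizer even for qubits. Gerolin and Lin \cite{GL} prove duality for barycenters, without attainment. For Gaussian data, they also show that an optimal coupling is determined by an injective Gaussian marginal and a condition on covariances. Theorem \ref{T-NU} shows that injectivity does not give uniqueness outside the Gaussian class.

\section{Main Results}\label{S-Main}

Inner products are antilinear in the first variable. For a sesquilinear form $a$ we write $a[\phi]:=a[\phi,\phi]$, and $Z[\phi]\in\bR^{2d}$ is the vector with components $\la\phi,Z_j\phi\ra$.

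Let $\cA$ be a self-adjoint operator, bounded below, in a closed subspace $\fH_\cA$ of $\fH$. We denote its closed form by $\cA[\cdot,\cdot]$ and its form domain by $\cQ(\cA)$, and we set $\cA[\phi]:=+\infty$ for $\phi\in\fH\setminus\cQ(\cA)$. If $T=\sum_n|u_n\ra\la u_n|$ is trace class, $\Tr(Ta)$ stands for $\sum_na[u_n]$. This does not depend on the decomposition if $a$ is closed and bounded below, or if $|a|$ is dominated by a closed form $q$ with $\Tr(Tq)<\infty$.

For a nonnegative trace-class operator $R$, set
$$
\fH_R:=\Ker(R)^\perp,\qquad\cJ[R]:=\Ran R^{1/2},\qquad\|\phi\|_R:=\|R^{-1/2}\phi\|\ \text{ for }\phi\in\cJ[R].
$$
Let $H_2:=H\otimes I+I\otimes H$, $\cV:=\cQ(H)$ and $\cV_2:=\cQ(H_2)$. If $R,S\in\cD_2$ and $F\in\cC(R,S)$, the embeddings $\cJ[R]\subset\cV$ and $\cJ[F]\subset\cV_2$ are continuous. On $\cV_2$ one has $C=H_2-2W$, where $W$ is the Hermitian form
$$
W[\Phi,\Psi]:=\sum_{k=1}^{2d}\la(I\otimes Z_k)\Phi,(Z_k\otimes I)\Psi\ra .
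$$
The optimal couplings are therefore those which maximize $\Tr(FW)$. Calling $w(R,S)$ the maximum, we have
$$
MK_\hbar(R,S)^2=\Tr(RH)+\Tr(SH)-2w(R,S).
$$

The phase space translations are $\tau_h:=\exp(-\frac i\hbar h\cdot Y)$ for $h\in\bR^{2d}$. They preserve $\cV$ and satisfy $\tau_h^*Z\tau_h=Z+h$. We call $R$ \emph{centered} if $m_R:=\Tr(RZ)$ vanishes. Conjugation by $\tau_{m_R}\otimes\tau_{m_S}$ maps $\cC(R,S)$ onto the set of couplings of two centered densities, and changes $\Tr(FW)$ by a constant. Hence there is no loss of generality in assuming that $R$ and $S$ are centered. Undoing the translation replaces the potential $\cA$ below by $\tau_{m_R}\cA\tau_{m_R}^*+m_S\cdot Z$, and the linear term contributes the constant $m_S$ to the gradient.

\subsection{Existence of self-adjoint potentials}

The following objects play the role of the pair $(a,a^*)$.

\begin{Def}\label{D-Young}
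A Young pair consists of self-adjoint operators $\cA$ and $\cB$, bounded below, in closed subspaces $\fH_\cA$ and $\fH_\cB$ of $\fH$, such that $\cQ(\cA)\cap\cV$ and $\cQ(\cB)\cap\cV$ are form cores for $\cA$ and $\cB$, and
\begin{equation}\label{Young}
L[\Phi]:=(\cA\otimes I)[\Phi]+(I\otimes\cB)[\Phi]-W[\Phi]\ge0\qquad\text{for all }\Phi\in\cV_2.
\end{equation}
It is optimal for $R,S\in\cD_2$ if $\Tr(R\cA)+\Tr(S\cB)=w(R,S)$.
\end{Def}

Optimality implies $\fH_R\subset\fH_\cA$ and $\fH_S\subset\fH_\cB$. Each pair $(A,B)$ admissible in \eqref{Dual} gives a Young pair $(\frac12(H-A),\frac12(H-B))$ with $\fH_\cA=\fH_\cB=\fH$.

\begin{Thm}[Potentials and optimality criterion]\label{T-Pot}
Let $R,S\in\cD_2$.
\begin{enumerate}
\item If $R$ and $S$ are centered, they have an optimal Young pair with $\fH_\cA=\fH_R$ and $\fH_\cB=\fH_S$.
\item Let $(\cA,\cB)$ be any optimal Young pair. Then $F\in\cC(R,S)$ is optimal if and only if $L[\Psi]=0$ for all $\Psi\in\cJ[F]$. In that case, for all $\Psi\in\cJ[F]$ and $h\in\bR^{2d}$,
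\begin{equation}\label{Subgrad}
(\cA\otimes I)[(\tau_h\otimes I)\Psi]\ge(\cA\otimes I)[\Psi]+\la\Psi,(I\otimes h\cdot Z)\Psi\ra .
\end{equation}
\end{enumerate}
\end{Thm}

Inequality \eqref{Subgrad} corresponds to $a(z+h)\ge a(z)+h\cdot z'$, which says that a classical optimal coupling is supported in the graph of the subdifferential of $a$.

\subsection{Structure of optimal couplings}

Since $\cA$ and $Y_j$ are both unbounded, the meaning of \eqref{Bren} must be specified. Let $\fP$ be the orthogonal projection of $\fH$ on $\fH_\cA$, and consider the bounded operators $E_N:=\mathbf 1_{(-\infty,N]}(\cA)\fP$ and $\cA_N:=\cA E_N$. Let $(e_j)$ be the canonical basis of $\bR^{2d}$. Formally, $\frac1t[\cA,\tau_{te_j}]\to\nq_j\cA$ as $t\to0$.

\begin{Def}\label{D-Grad}
For $X$ bounded on $\fH$, we set
\begin{align}
\Fh([\cA,X]\otimes I)\Fh&:=\lim_{N\to\infty}\Fh([\cA_N,X]\otimes I)\Fh,\label{DefComm}\\
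\Fh(\nq_j\cA\otimes I)\Fh&:=\lim_{t\to0}\tfrac1t\Fh([\cA,\tau_{te_j}]\otimes I)\Fh,\label{DefGrad}
\end{align}
whenever the limits exist in trace norm.
\end{Def}

This extends the meaning of \eqref{Bren} in \cite{CGP}. Indeed, if $\cA=\frac12(H-A)$ with $A$ bounded, then $\cQ(\cA)=\cV$ is invariant under $\tau_h$, so that \eqref{DefComm} with $X=\tau_h$ is the commutator in the sense of forms. Since $[H,\tau_h]=\tau_h(2h\cdot Z+|h|^2)$, the limit \eqref{DefGrad} is then given by the form $Z_j-\frac12\nq_jA$ on $\cV$.

We shall also give a consequence of \eqref{Bren} which involves neither potentials nor limits. We say that $F$ \emph{splits mass} if there are operators $0\le F_\pm\le F$ with
$$
\Tr_2F_+=\Tr_2F_-\qquad\text{and}\qquad\Tr(F_+(I\otimes Z))\ne\Tr(F_-(I\otimes Z)).
$$
A classical coupling is induced by a map exactly when it does not split mass in this sense. Finally, we use the Hilbert--Schmidt operators
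$$
U_k:=(Z_k\otimes I)\Fh,\qquad U_k':=(I\otimes Z_k)\Fh .
$$

\begin{Thm}[Quantum Brenier theorem]\label{T-Bren}
Let $R,S\in\cD_2$, let $F$ be an optimal coupling, and let $(\cA,\cB)$ be an optimal Young pair.
\begin{enumerate}
\item One has $\Ran R\subset\Dom\cA$, and $\cA R$ is trace class. For every bounded $X$, the limit \eqref{DefComm} exists, and
\begin{equation}\label{Master}
\Fh([\cA,X]\otimes I)\Fh=\sum_{k=1}^{2d}\big(U_k^*(\fP X\otimes I)U_k'-U_k'^*(X\fP\otimes I)U_k\big).
\end{equation}
\item Assume that $R$ is injective, or more generally that
\begin{equation}\label{Reg}
Z_k\cJ[R]\subset\fH_\cA\qquad\text{for }k=1,\dots,2d.
\end{equation}
Then, for all $h\in\bR^{2d}$,
\begin{equation}\label{FD}
\Fh([\cA,\tau_h]\otimes I)\Fh=\Fh(\tau_h\otimes h\cdot Z)\Fh .
\end{equation}
The limit \eqref{DefGrad} exists, the Brenier equation \eqref{Bren} holds, and $F$ does not split mass.
\item If $R,S\in\cD_4$, then $G:=(\cA\otimes I)\Fh$ is Hilbert--Schmidt, the limit \eqref{DefGrad} exists, and it is the ordinary commutator:
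$$
\Fh(\nq_j\cA\otimes I)\Fh=\tfrac i\hbar\Big(\big((Y_j\otimes I)\Fh\big)^*G-G^*(Y_j\otimes I)\Fh\Big).
$$
\end{enumerate}
The same statements hold with the two factors exchanged.
\end{Thm}

The right hand side of \eqref{Master} is the natural meaning of
$$
\sum_k\Fh\big([\fP Z_k\fP,X]\otimes Z_k\big)\Fh .
$$
When $R$ and $S$ have finite rank, the choice $X=\fP Y_j\fP$ gives the formula of Theorem 2.6 (2) in \cite{CGP}. Under the hypothesis of Theorem 2.6 (1) in \cite{CGP} one has $\fH_\cA=\fH$, so that \eqref{Reg} holds. Condition \eqref{Reg} also holds if $\fH_R=L^2(\Omega)$ for a measurable set $\Omega\subset\bR^d$, because the gradient of an $H^1$ function vanishes a.e.\ on its zero set.

\subsection{The range of validity of the Brenier equation}

In the next statement, an identity is said to \emph{hold for the target $S$} if it holds for every optimal $F\in\cC(R,S)$ and every optimal Young pair with $\fH_\cA=\fH_R$.

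\begin{Thm}\label{T-Range}
Let $R\in\cD_2$ be centered, and let $\fP$ be the projection on $\fH_R$.
\begin{enumerate}
\item Identity \eqref{FD} holds for all $h$ and all centered targets in $\cD_2$ if and only if $Z_k\cJ[R]\subset\fH_R$ for all $k$.
\item Let $R\in\cD_4$. Equation \eqref{Bren} holds for all centered targets in $\cD_4$ if and only if the canonical commutation relations hold on the support of $R$, in the sense that, for all $j,k$ and all $\phi,\psi\in\cJ[R]$,
\begin{equation}\label{CCR}
\la\fP Z_j\phi,\fP Z_k\psi\ra-\la\fP Z_k\phi,\fP Z_j\psi\ra=\la\phi,[Z_j,Z_k]\psi\ra .
\end{equation}
\item Assume that $(Q_1-b)\phi\in\Ker R$ for some $b\in\bR$ and some nonzero $\phi\in\cJ[R]$. Then there are a centered $S\in\cD_4$ of rank two and an optimal $F\in\cC(R,S)$ which splits mass, so that \eqref{Bren} fails for every operator $\cA$. This applies to every $R$ of finite rank, and to some $R$ with $\dim\Ker R=1$.
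\end{enumerate}
\end{Thm}

We do not know whether (2) extends to $\cD_2$, nor exactly for which $R$ some optimal coupling splits mass.

\subsection{Failure of uniqueness}

In view of Theorem \ref{T-Bren}, one might expect uniqueness for injective densities, or at least for densities bounded below by a Gaussian state. Neither is true.

\begin{Thm}\label{T-NU}
For every $d\ge1$ and $\sigma\in\cD_2$, there are $R\in\cD_2$, a constant $c>0$ and a projection $\Pi$ on the span of four Hermite functions such that
$$
c^{-1}\sigma\le R\le c(\sigma+\Pi),
$$
and such that $\cC(R,R)$ contains infinitely many optimal couplings. If $\sigma$ is a Gibbs state $e^{-\beta H}/\Tr(e^{-\beta H})$, one can take $c^{-1}\sigma\le R\le c\sigma$.
\end{Thm}

\section{Proof of Theorem \ref{T-Pot}}\label{S-Pot}

For $\Psi\in\fH\otimes\fH$ and $\phi,f\in\fH$, define the slices $\Psi_f,\Psi^\phi\in\fH$ by
$$
\la\phi,\Psi_f\ra=\la f,\Psi^\phi\ra=\la\phi\otimes f,\Psi\ra .
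$$
Algebraic tensor products are denoted by $\odot$.

\subsection{Step 1: the optimality criterion}

Let $(\cA,\cB)$ be a Young pair and $F\in\cC(R,S)$. By Lemma \ref{L-App} (c),
\begin{equation}\label{Gap}
0\le\Tr(FL)=\Tr(R\cA)+\Tr(S\cB)-\Tr(FW).
\end{equation}
For every orthonormal basis $(u_n)$ one has $\Tr(FL)=\sum_nL[\Fh u_n]$. Choosing $u_1$ parallel to $F^{-1/2}\Psi$ gives
\begin{equation}\label{Small}
L[\Psi]\le\|\Psi\|_F^2\Tr(FL)\qquad\text{for all }\Psi\in\cJ[F].
\end{equation}
If the pair is optimal, \eqref{Gap} shows that $F$ is optimal if and only if $\Tr(FL)=0$, that is, if and only if $L$ vanishes on $\cJ[F]$. The operator $\tau_h\otimes I$ preserves $\cV_2$ and the form $I\otimes\cB$, and
$$
W[(\tau_h\otimes I)\Psi]=W[\Psi]+\la\Psi,(I\otimes h\cdot Z)\Psi\ra .
$$
Thus \eqref{Subgrad} is the inequality $L[(\tau_h\otimes I)\Psi]\ge0=L[\Psi]$. This proves (2).

In the remaining steps, $R$ and $S$ are centered, $w:=w(R,S)$, and $F$ is an optimal coupling.

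\subsection{Step 2: the limiting forms}\label{SS-Limit}

Let $(A_n,B_n)$ be a maximizing sequence in \eqref{Dual}. Set $a_n:=\frac12(H-A_n)$ and $b_n:=\frac12(H-B_n)$, and let $L_n$ be the form \eqref{Young} of this Young pair. Then
$$
w_n:=\Tr(Ra_n)+\Tr(Sb_n)\to w .
$$
Adding opposite constants to $a_n$ and $b_n$, we may assume that both traces equal $w_n/2$. Write $S=\sum_k|g_k\ra\la g_k|$, and sum the inequalities $L_n[\phi\otimes g_k]\ge0$ over $k$. Since $S$ is centered, this gives $a_n+w_n/2\ge0$. Hence
$$
M_n:=R^{1/2}(a_n+w_n/2)R^{1/2}\ge0,\qquad\Tr M_n=w_n .
$$
Along a subsequence, $M_n$ converges in the weak operator topology to some $M\ge0$, and $\Tr M\le w$ by Fatou's lemma. Therefore $a_n$ converges pointwise on $\cJ[R]\times\cJ[R]$ to the form
$$
a[R^{1/2}u,R^{1/2}v]:=\la u,Mv\ra-\tfrac w2\la u,Rv\ra .
$$
This form is continuous for $\|\cdot\|_R$, it satisfies $a\ge-w/2$, and for every orthonormal basis $(u_k)$ of $\fH_R$,
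\begin{equation}\label{TrBound}
\sum_ka[R^{1/2}u_k]\le w/2 .
\end{equation}
After a further extraction, $b_n$ converges to a form $b$ on $\cJ[S]$ with the same properties. Passing to the limit in $L_n\ge0$ gives
\begin{equation}\label{Young0}
a\otimes I+I\otimes b\ge W\qquad\text{on }\cJ[R]\odot\cJ[S].
\end{equation}

\subsection{Step 3: the forms are closable}

Let $\Psi\in\cJ[F]$, $\phi\in\cJ[R]$ and $f\in\cJ[S]$. By \eqref{Gap} and \eqref{Small}, $L_n[\Psi]\to0$, while $L_n[\phi\otimes f]$ converges. The Cauchy--Schwarz inequality for $L_n$ gives
$$
L_n[\phi\otimes f,\Psi]=a_n[\phi,\Psi_f]+b_n[f,\Psi^\phi]-W[\phi\otimes f,\Psi]\to0 .
$$
By Lemma \ref{L-App} (a), $\Psi_f\in\cJ[R]$ and $\Psi^\phi\in\cJ[S]$, with $\|\Psi^\phi\|_S\le\|\Psi\|_F\|\phi\|$. We can therefore pass to the limit in each term:
$$
a[\phi,\Psi_f]=-b[f,\Psi^\phi]+\sum_k\la\phi\otimes Z_kf,(Z_k\otimes I)\Psi\ra .
$$
The right hand side is bounded by a constant times the norm of $\phi$ \emph{in $\fH$}. Let $D$ be the span of the vectors $\Psi_f$ with $\Psi\in\cJ[F]$ and $f\in\cJ[S]$. We have shown that
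\begin{equation}\label{Key}
\text{for each }\psi\in D,\text{ the map }\cJ[R]\ni\phi\mapsto a[\phi,\psi]\text{ is continuous for }\|\cdot\| .
\end{equation}

Next, $D$ is dense in $\cJ[R]$ for $\|\cdot\|_R$. To see this, let $(f_k)$ be an orthonormal basis of $\fH_S$ made of eigenvectors of $S$, and set
$$
R_Ku:=\sum_{k\le K}\big(F(u\otimes f_k)\big)_{f_k}\in D,\qquad u\in\fH .
$$
The operators $R_K\ge0$ increase to $R$. By Lemma \ref{L-App} (b), $R_Ku\to Ru$ in $\cJ[R]$, and $\Ran R$ is dense in $\cJ[R]$.

We conclude as in the construction of the Friedrichs extension. Let $\tilde a:=a+w/2+1\ge1$. Suppose that $\phi_n\in\cJ[R]$ is Cauchy for $\tilde a$ and tends to $0$ in $\fH$. By \eqref{Key}, its limit in the completion of $(\cJ[R],\tilde a)$ is orthogonal to $D$. But $D$ is dense in this completion, since $\tilde a$ is continuous for $\|\cdot\|_R$. Hence $\tilde a[\phi_n]\to0$, and $a$ is closable.

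Let $\cA$ be the self-adjoint operator in $\fH_R$ associated with the closure of $a$ (see Chapter VI of \cite{Kato}). It is bounded below and has $\cJ[R]\subset\cV$ as a form core, and $\Tr(R\cA)\le w/2$ by \eqref{TrBound}. The operator $\cB$ in $\fH_S$ is obtained from $b$ in the same way.

\subsection{Step 4: extending the constraint}

It remains to pass from \eqref{Young0} to \eqref{Young}. This requires an argument, because convergence in $\cQ(\cA)$ need not imply convergence in $\cV$.

\begin{Lem}\label{L-Cont}
Let $f,g\in\fH_S\cap\cV$ and $\zeta:=\la f,Zg\ra\in\bC^{2d}$. If $\phi_n,\psi_n\in\cJ[R]$ converge in $\cQ(\cA)$ to $\phi,\psi\in\cQ(\cA)\cap\cV$, then
$$
\la\phi_n,\zeta\cdot Z\psi_n\ra\to\la\phi,\zeta\cdot Z\psi\ra .
$$
\end{Lem}

\begin{proof}
Let $\cY\subset\bR^{2d}$ be the span of the vectors $Z[g_1]$ with $g_1\in\cJ[S]$. We first show that, for $y\in\cY$, the form $y\cdot Z$ on $\cJ[R]$ is bounded with respect to $\tilde a$. It suffices to treat $y=Z[g_1]$ with $g_1=S^{1/2}u_1$, where $u_1\in\fH_S$ is a unit vector. Complete $u_1$ into an orthonormal basis $(u_k)$ of $\fH_S$, and set $g_k:=S^{1/2}u_k$. By \eqref{Young0},
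$$
Z[g_k]\cdot Z[\chi]\le\|g_k\|^2a[\chi]+b[g_k]\,\|\chi\|^2,\qquad\chi\in\cJ[R].
$$
The case $k=1$ bounds $y\cdot Z[\chi]$ from above. Since $\sum_kZ[g_k]=m_S=0$ and $\sum_kb[g_k]$ converges, the sum over $k\ge2$ bounds $-y\cdot Z[\chi]$ from above. Thus $|y\cdot Z[\chi]|\le c_y\tilde a[\chi]$, and the claim follows by polarization.

Next, $\zeta\in\cY+i\cY$. Indeed, let $e\in\bR^{2d}$ be orthogonal to $\cY$. By polarization, $\la u,e\cdot Zv\ra=0$ for $u,v\in\cJ[S]$. By density this holds for $u=f$, so that $\la e\cdot Zf,v\ra=0$ for all $v\in\cJ[S]$. By density again it holds for $v=g$, which means that $e\cdot\zeta=0$.

The double sequence $\la\phi_n,\zeta\cdot Z\psi_m\ra$ therefore converges as $n,m\to\infty$. Its limit can be computed as an iterated limit, using only convergence in $\fH$:
$$
\lim_n\lim_m\la\bar\zeta\cdot Z\phi_n,\psi_m\ra=\lim_n\la\phi_n,\zeta\cdot Z\psi\ra=\la\phi,\zeta\cdot Z\psi\ra .\qedhere
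$$
\end{proof}

For a finite sum $\Phi=\sum_k\phi^k\otimes f^k$, one has
$$
W[\Phi]=\sum_{k,l}\la\phi^k,Z\phi^l\ra\cdot\la f^k,Zf^l\ra .
$$
Approximating the $\phi^k$ in $\cQ(\cA)$ and using Lemma \ref{L-Cont}, we extend \eqref{Young0} to $(\cQ(\cA)\cap\cV)\odot\cJ[S]$. The same lemma with the two factors exchanged extends it to $(\cQ(\cA)\cap\cV)\odot(\cQ(\cB)\cap\cV)$.

Now apply Lemma \ref{L-App} (c) and (d) to the form sums $\cA+H$ in $\fH_R$ and $\cB+H$ in $\fH_S$. They show that the last space is dense in $\cV_2\cap\cQ(\cA\otimes I)\cap\cQ(I\otimes\cB)$ for the sum of the three norms. The form $L$ is continuous for this norm, and equals $+\infty$ on the rest of $\cV_2$. Hence \eqref{Young} holds, and $(\cA,\cB)$ is a Young pair.

Finally, $\Tr(R\cA)+\Tr(S\cB)\le w$ by Step 3, and \eqref{Gap} gives the opposite inequality. This proves (1).

\section{Proof of Theorem \ref{T-Bren}}\label{S-Bren}

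In this section and the next, an operator $X$ on $\fH$ acts on $\fH\otimes\fH$ as $X\otimes I$, and $X'$ stands for $I\otimes X$. The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

\begin{proof}[Proof of (1)]
Let $\Psi\in\cJ[F]$. By Theorem \ref{T-Pot} (2) and the Cauchy--Schwarz inequality for $L$,
\begin{equation}\label{EL}
(\cA\otimes I)[\Theta,\Psi]+(I\otimes\cB)[\Theta,\Psi]=\sum_k\la Z_k'\Theta,Z_k\Psi\ra
\end{equation}
for all $\Theta\in(\cQ(\cA)\cap\cV)\odot(\cQ(\cB)\cap\cV)$. The right hand side requires no regularity of $\Theta$ in the first variable. By Lemma \ref{L-App} (d), applied to $\cA$ and to the form sum $\cB+H$, identity \eqref{EL} therefore extends to all
$$
\Theta\in\cQ(\cA\otimes I)\cap\cQ(I\otimes\cB)\cap\cQ(I\otimes H).
$$
This space contains $\Theta=E_NX^*\Phi$ for every bounded $X$ and every $\Phi\in\cJ[F]$.

Choose $c\ge0$ such that $\cA,\cB\ge-c$. The operator $U_0:=(I\otimes(\cB+c)^{1/2})\Fh$ is Hilbert--Schmidt, since $\Tr(S\cB)<\infty$. With the above choice of $\Theta$, identity \eqref{EL} becomes
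$$
\Fh X\cA_N\Fh=\sum_kU_k'^*XE_NU_k-U_0^*XE_NU_0+c\,\Fh XE_N\Fh .
$$
As $N\to\infty$, $E_N\to\fP$ strongly, so that $\|(E_N-\fP)U\|_2\to0$ for every Hilbert--Schmidt operator $U$. Moreover $\fP U_0=U_0$ and $\fP\Fh=\Fh$. Setting $\beta(X):=U_0^*XU_0-c\Fh X\Fh$, we find that
\begin{equation}\label{Right}
\Fh X\cA_N\Fh\to\sum_kU_k'^*X\fP U_k-\beta(X)
\end{equation}
in trace norm, uniformly for $\|X\|\le1$. Replacing $X$ by $X^*$ and taking adjoints gives
$$
\Fh\cA_NX\Fh\to\sum_kU_k^*\fP XU_k'-\beta(X).
$$
The terms $\beta(X)$ cancel in the difference, which proves \eqref{Master}.

Taking the trace in \eqref{Right} shows that $\Tr(X\cA_NR)$ converges uniformly for $\|X\|\le1$. Hence $\cA_NR=\cA E_NR$ converges in trace norm. Since $\cA$ is closed and $E_NR\to R$, it follows that $\Ran R\subset\Dom\cA$ and that $\cA R$ is trace class.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\Phi,\Psi\in\cJ[F]$. The operators $Z_k$ and $Z_k'$ commute, and $Z_k\tau_h-\tau_hZ_k=h_k\tau_h$ on $\cV$. Therefore
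$$
\la Z_k\Phi,\tau_hZ_k'\Psi\ra-\la Z_k'\Phi,\tau_hZ_k\Psi\ra=\la Z_k'\Phi,(Z_k\tau_h-\tau_hZ_k)\Psi\ra=h_k\la Z_k'\Phi,\tau_h\Psi\ra .
$$
Set $Z_k^\perp:=(I-\fP)Z_k$. Formula \eqref{Master} with $X=\tau_h$ now gives, for all $u,v\in\fH\otimes\fH$,
\begin{equation}\label{Defect}
\la u,\Fh(\tau_h\otimes h\cdot Z-[\cA,\tau_h]\otimes I)\Fh v\ra=\Delta_h[\Fh u,\Fh v],
\end{equation}
where
$$
\Delta_h[\Phi,\Psi]:=\sum_k\big(\la Z_k^\perp\Phi,\tau_hZ_k'\Psi\ra-\la Z_k'\Phi,\tau_hZ_k^\perp\Psi\ra\big).
$$
So far we have not used \eqref{Reg}. Under that assumption, $(Z_k^\perp\Psi)_f=Z_k^\perp\Psi_f=0$ for all $f$, because $\Psi_f\in\cJ[R]$. Hence $\Delta_h=0$, which is \eqref{FD}. It follows that
\begin{align*}
\big\|\tfrac1t\Fh[\cA,\tau_{te_j}]\Fh-\Fh Z_j'\Fh\big\|_1&\le\|U_j'\|_2\,\|(\tau_{te_j}-I)\Fh\|_2\\
&\le\frac{|t|}\hbar\sqrt{\Tr(SH)\Tr(RH)},
\end{align*}
and this proves \eqref{Bren}.

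Finally, let $0\le F_\pm\le F$ have the same first marginal. By Lemma \ref{L-App} (b), $F_+-F_-=\Fh K\Fh$ with $K$ bounded, and $\Tr(K\Fh T\Fh)=0$ for every bounded $T$ on $\fH$. Whenever \eqref{Bren} holds, $\Fh Z_j'\Fh$ is a trace norm limit of operators $\Fh T\Fh$. Thus $\Tr((F_+-F_-)Z_j')=0$, and $F$ does not split mass.
\end{proof}

\begin{proof}[Proof of (3)]
If $R,S\in\cD_4$, then $H_2\Fh$ is Hilbert--Schmidt. Since $\|Z_jH^{-1/2}\|\le1$,
\begin{equation}\label{Fourth}
\|Z_jZ_k'\Psi\|\le\|(H^{1/2}\otimes H^{1/2})\Psi\|\le\tfrac12\|H_2\Psi\|,\qquad\Psi\in\cJ[F].
\end{equation}
The right hand side of \eqref{EL} is therefore at most $d\|\Theta\|\|H_2\Psi\|$ in modulus. The test vectors $\Theta$ form a form core for $\cA\otimes I+I\otimes\cB$, so that $\Psi$ lies in the domain of this operator, and its image has norm at most $d\|H_2\Psi\|$. As $|s|\le|s+t|+c$ for all $s,t\ge-c$, the spectral theorem gives
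$$
\|(\cA\otimes I)\Psi\|\le d\|H_2\Psi\|+c\|\Psi\| .
$$
Hence $G$ is Hilbert--Schmidt, $\cA_N\Fh=E_NG\to G$, and
$$
\Fh[\cA,\tau_h]\Fh=G^*(\tau_h-I)\Fh-\big((\tau_{-h}-I)\Fh\big)^*G .
$$
We conclude by observing that $\frac1t(\tau_{te_j}-I)\Fh\to-\frac i\hbar Y_j\Fh$ in Hilbert--Schmidt norm.
\end{proof}

\section{Proof of Theorem \ref{T-Range}}\label{S-Range}

\subsection{Step 1: targets of rank two}

Fix $k\in\{1,\dots,2d\}$. Let $\chi$ be a real and even Schwartz function of norm one, with compact support if $k\le d$, and with compactly supported Fourier transform if $k>d$. For $0<m<1$, set
$$
\chi_+:=\tau_{\lambda(1-m)e_k}\chi,\quad\chi_-:=\tau_{-\lambda me_k}\chi,\quad S_m:=m|\chi_+\ra\la\chi_+|+(1-m)|\chi_-\ra\la\chi_-| .
$$
We take $\lambda$ so large that $\chi_+$ and $\chi_-$, or their Fourier transforms, have disjoint supports. Then $S_m\in\cD_4$ is centered, $\la\chi_+,\chi_-\ra=0$ and $\la\chi_+,Z\chi_-\ra=0$.

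The diagonal blocks $R_\pm$ of any $F\in\cC(R,S_m)$ with respect to $\chi_\pm$ satisfy
\begin{equation}\label{Blocks}
R_\pm\ge0,\qquad R_++R_-=R,\qquad\Tr R_+=m,
\end{equation}
and, since $R$ is centered, $\Tr(FW)=\lambda\Tr(R_+Z_k)$. Conversely, each pair satisfying \eqref{Blocks} defines a coupling
\begin{equation}\label{BlockF}
F=R_+\otimes|\chi_+\ra\la\chi_+|+R_-\otimes|\chi_-\ra\la\chi_-| .
\end{equation}
Hence there is an optimal coupling of this form, and \eqref{BlockF} is optimal if and only if $R_+$ maximizes $\Tr(R_+Z_k)$ under the constraints \eqref{Blocks}.

\subsection{Step 2: necessity in (1) and (2)}

Consider the continuous forms on $\cJ[R]$ given by
\begin{align*}
D_{k,h}[\phi,\psi]&:=\la Z_k^\perp\phi,\tau_h\psi\ra-\la\phi,\tau_hZ_k^\perp\psi\ra,\\
\Omega_{jk}[\phi,\psi]&:=\lim_{t\to0}\tfrac1tD_{k,te_j}[\phi,\psi]=-\tfrac i\hbar\big(\la Z_k^\perp\phi,Y_j\psi\ra-\la Y_j\phi,Z_k^\perp\psi\ra\big).
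\end{align*}
Relation \eqref{CCR} holds on $\cV$ when $\fP$ is replaced by $I$. By subtraction, \eqref{CCR} is equivalent to the vanishing of all the $\Omega_{jk}$.

Take an optimal coupling of the form \eqref{BlockF}, and the Young pair of Theorem \ref{T-Pot} (1). For $\phi,\psi\in\cJ[R_+]$, the vectors $\phi\otimes\chi_+$ and $\psi\otimes\chi_+$ belong to $\cJ[F]$, and
$$
\Delta_h[\phi\otimes\chi_+,\psi\otimes\chi_+]=\lambda(1-m)D_{k,h}[\phi,\psi].
$$
By \eqref{Defect}, identity \eqref{FD} implies that $D_{k,h}=0$ on $\cJ[R_+]$, and \eqref{Bren} implies that $\Omega_{jk}=0$ on $\cJ[R_+]$. Now let $m\to1$. Then $\Tr(R-R_+)\to0$, and $R_+u\to Ru$ in $\cJ[R]$ for each $u\in\fH$ by Lemma \ref{L-App} (b). Hence the forms in question vanish on all of $\cJ[R]$. This proves necessity in (2).

For (1), we have obtained, for each $\phi\in\cJ[R]$,
$$
\Tr\big(\tau_h(|\phi\ra\la Z_k^\perp\phi|-|Z_k^\perp\phi\ra\la\phi|)\big)=0\qquad\text{for all }h .
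$$
A trace-class operator $T$ is determined by its characteristic function $h\mapsto\Tr(\tau_hT)$, so that $|\phi\ra\la Z_k^\perp\phi|=|Z_k^\perp\phi\ra\la\phi|$. Applying both sides to $\phi$, which is orthogonal to $Z_k^\perp\phi$, gives $Z_k^\perp\phi=0$.

\subsection{Step 3: sufficiency in (1) and (2)}

In (1), this is Theorem \ref{T-Bren} (2). Assume that $R,S\in\cD_4$ and that \eqref{CCR} holds, and let $\Phi,\Psi\in\cJ[F]$. Since $\Delta_0=0$, the bound \eqref{Fourth} gives
$$
\lim_{t\to0}\tfrac1t\Delta_{te_j}[\Phi,\Psi]=-\tfrac i\hbar\sum_k\big(\la Z_k^\perp\Phi,Y_jZ_k'\Psi\ra-\la Y_jZ_k'\Phi,Z_k^\perp\Psi\ra\big).
$$
Let $\Pi_n$ be the projection on the first $n$ Hermite functions $f_1,\dots,f_n$. If $Z_k'$ is replaced by $(\Pi_nZ_k\Pi_n)'$, the right hand side becomes
$$
\sum_k\sum_{p,q\le n}\la f_p,Z_kf_q\ra\,\Omega_{jk}[\Phi_{f_p},\Psi_{f_q}],
$$
which is zero because the slices belong to $\cJ[R]$. By \eqref{Fourth}, $Y_j\Phi$ and $Y_j\Psi$ belong to $\cQ(I\otimes H)$, so we may let $n\to\infty$. Thus $\frac1t\Delta_{te_j}[\Phi,\Psi]\to0$. The limit \eqref{DefGrad} exists by Theorem \ref{T-Bren} (3), and \eqref{Defect} now gives \eqref{Bren}.

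\subsection{Step 4: proof of (3)}

Write $\phi=R^{1/2}u$ with $u\in\fH_R$, and normalize $\phi$ so that $\|u\|=1$. The trace-class operator $T:=R^{1/2}(Q_1-b)R^{1/2}$ on $\fH_R$ is self-adjoint, and $Tu=0$. Set
$$
E:=\mathbf 1_{(0,\infty)}(T)+\tfrac12\mathbf 1_{\{0\}}(T),\qquad R_+:=R^{1/2}ER^{1/2},\qquad R_-:=R-R_+ .
$$
Then $R_\pm\ge\frac12|\phi\ra\la\phi|$, and in particular $m:=\Tr R_+\in(0,1)$. Any competitor $\tilde R_+$ in \eqref{Blocks} has the form $R^{1/2}\tilde ER^{1/2}$ with $0\le\tilde E\le I$, so that
$$
\Tr(\tilde R_+Q_1)=bm+\Tr(\tilde ET)\le bm+\Tr(ET)=\Tr(R_+Q_1).
$$
By Step 1 with $k=1$, the coupling \eqref{BlockF} of $R$ and $S_m$ is optimal. It dominates both operators
$$
F_\pm:=\tfrac12|\phi\ra\la\phi|\otimes|\chi_\pm\ra\la\chi_\pm| .
$$
These have the same first marginal, while $\Tr((F_+-F_-)Q_1')=\frac\lambda2\|\phi\|^2\ne0$. Hence $F$ splits mass. As seen in the proof of Theorem \ref{T-Bren} (2), this excludes \eqref{Bren} for any $\cA$.

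If $R$ has finite rank, take for $\phi$ an eigenvector of $\fP Q_1\fP$ in $\fH_R=\cJ[R]$. For an example with $\dim\Ker R=1$, let $\phi$ be the ground state of $H$, so that $Q_1\phi$ is proportional to a Hermite function. Take $b=0$, and let $R\in\cD_2$ be diagonal in the Hermite basis, with zero weight on that function and positive weight on all the others.

\section{Proof of Theorem \ref{T-NU}}\label{S-NU}

Let $|k\ra$ be the Hermite function of index $(k,0,\dots,0)$, and $|k,l\ra:=|k\ra\otimes|l\ra$. Writing $Z$ in terms of creation and annihilation operators gives
\begin{equation}\label{Hop}
W|k,l\ra=\hbar\sqrt{k(l+1)}\,|k-1,l+1\ra+\hbar\sqrt{(k+1)l}\,|k+1,l-1\ra .
\end{equation}
We shall construct an optimal coupling which dominates multiples of two pure states, $|0,0\ra$ and $\Xi$, whose marginals have orthogonal supports. The relative phase of these states is then invisible both to the marginals and to the cost.

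\subsection{Step 1: a ground state in dimension nine}

Let $\fE:=\Span\{|2\ra,|3\ra,|4\ra\}$, and let $W_\fE$ be the compression of $W$ to $\fE\otimes\fE$. We identify elements of $\fE\otimes\fE$ with $3\times3$ matrices.

\begin{Lem}\label{L-Seed}
There is a positive definite operator $A_\fE$ on $\fE$ such that
$$
L_\fE:=A_\fE\otimes I+I\otimes A_\fE-W_\fE\ge0,\qquad\Ker L_\fE=\bC\,\Xi,
$$
where the matrix $\Xi$ is symmetric and invertible, and $\Xi\perp|2,4\ra,|4,2\ra$.
\end{Lem}

\begin{proof}
For small real $\delta$ and $\epsilon$, set
$$
\phi_\delta:=\sqrt{1-2\delta^2}\,|3\ra+\delta|2\ra-\delta|4\ra,\qquad\pi_\delta:=I_\fE-|\phi_\delta\ra\la\phi_\delta|,
$$
$$
K(\delta,\epsilon):=\pi_\delta\otimes I+I\otimes\pi_\delta-\tfrac\epsilon\hbar W_\fE .
$$
This is a real symmetric matrix which commutes with the exchange of the two factors. For $\epsilon=0$, its lowest eigenvalue is simple, with eigenvector $\phi_\delta\otimes\phi_\delta$. Near $(0,0)$, the lowest eigenvalue $\mu(\delta,\epsilon)$ therefore remains simple. Normalize its eigenvector by $\la\phi_\delta\otimes\phi_\delta,\Xi\ra=1$. Then $\Xi$ is real and symmetric, and
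$$
\Xi=\phi_\delta\otimes\phi_\delta+\epsilon\,\Xi_1(\delta,\epsilon)
$$
with $\Xi_1$ smooth. By \eqref{Hop}, $W|3,3\ra=\hbar\sqrt{12}\,(|2,4\ra+|4,2\ra)$, and $K(0,0)$ acts on this vector as multiplication by $2$. First order perturbation theory gives
$$
\Xi_1(0,0)=\sqrt3\,(|2,4\ra+|4,2\ra).
$$
The coefficient of $|2,4\ra$ in $\Xi$ is thus $-\delta^2+\epsilon g(\delta,\epsilon)$, with $g$ smooth and $g(0,0)=\sqrt3$. By the implicit function theorem it vanishes on a curve $\epsilon=\epsilon(\delta)$ through the origin, and $\epsilon(\delta)>0$ for small $\delta\ne0$.

Complete $\phi_\delta$ into a real orthonormal basis of $\fE$ which tends to $(|3\ra,|2\ra,|4\ra)$ as $\delta\to0$. In this basis, along the curve,
$$
\Xi=\begin{pmatrix}1&O(\epsilon)&O(\epsilon)\\ O(\epsilon)&o(\epsilon)&\sqrt3\,\epsilon+o(\epsilon)\\ O(\epsilon)&\sqrt3\,\epsilon+o(\epsilon)&o(\epsilon)\end{pmatrix},\qquad\det\Xi=-3\epsilon^2+o(\epsilon^2).
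$$
Fix $\delta\ne0$ so small that $\det\Xi\ne0$, and set $A_\fE:=\frac\hbar\epsilon(\pi_\delta-\mu/2)$. Then $L_\fE=\frac\hbar\epsilon(K-\mu)$ is nonnegative, with kernel $\bC\,\Xi$. For a unit vector $u\in\fE$, the vector $u\otimes u$ is not proportional to $\Xi$, so that $2A_\fE[u]>W[u\otimes u]=|Z[u]|^2\ge0$.
\end{proof}

\subsection{Step 2: two exact null vectors}

Let $\fE':=\Span\{|1\ra,|5\ra\}$. By \eqref{Hop}, a component of $W\Xi$ in $\fE'\otimes\fE'$ could only come from $|2,4\ra$ or $|4,2\ra$, so there is none. Since $\Xi$ is invertible, the component of $W\Xi$ in $\fE'\otimes\fE$ equals $(\Gamma\otimes I)\Xi$ for some linear map $\Gamma:\fE\to\fE'$. By symmetry,
$$
W\Xi=W_\fE\Xi+(\Gamma\otimes I+I\otimes\Gamma)\Xi .
$$
Extend $A_\fE$ and $\Gamma$ by zero to $\fH$, and set
$$
A^0:=A_\fE+\Gamma+\Gamma^*,\qquad L^0:=A^0\otimes I+I\otimes A^0-W,\qquad\cK:=\Span\{|0,0\ra,\Xi\}.
$$
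Then $L^0\Xi=0$ and $L^0|0,0\ra=0$, that is, $L^0\cK=\{0\}$.

Let $\Pi$ be the projection on $\fE_0:=\bC|0\ra\oplus\fE$, and $\Lambda:=\Pi\otimes\Pi$. We write $\Pi^\perp:=I-\Pi$ and $\Lambda^\perp:=I-\Lambda$. Each $Z_j|0\ra$ is orthogonal to $\fE_0$. Hence, in the decomposition
$$
\fE_0\otimes\fE_0=\bC|0,0\ra\oplus(|0\ra\otimes\fE)\oplus(\fE\otimes|0\ra)\oplus(\fE\otimes\fE),
$$
the compression of $L^0$ is $0\oplus A_\fE\oplus A_\fE\oplus L_\fE$. By Lemma \ref{L-Seed}, it is at least some $\kappa>0$ on the orthogonal complement of $\cK$ in $\fE_0\otimes\fE_0$.

Below, $c_1,c_2,\dots$ denote positive constants. The operator $L^0\Lambda$ is bounded, and $|L^0[\Phi]|\le c_1H_2[\Phi]$ on $\cV_2$. For $\Phi\in\cV_2$ orthogonal to $\cK$, it follows that
\begin{equation}\label{Coerc}
\begin{aligned}
L^0[\Phi]&\ge\kappa\|\Lambda\Phi\|^2-2\|L^0\Lambda\|\,\|\Lambda\Phi\|\,\|\Lambda^\perp\Phi\|-c_1H_2[\Lambda^\perp\Phi]\\
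&\ge\tfrac\kappa2\|\Lambda\Phi\|^2-c_2H_2[\Lambda^\perp\Phi].
\end{aligned}
\end{equation}

\subsection{Step 3: an auxiliary minimization problem}

Set $\sigma':=\Pi^\perp\sigma\Pi^\perp$. Since $\Pi$ commutes with $H$, one has $\Tr(\sigma'H)<\infty$. Let $\cG$ be the convex set of trace-class operators $G\ge0$ on $\fH\otimes\fH$ such that
$$
G\cK=\{0\},\qquad\Pi^\perp(\Tr_2G)\Pi^\perp=\Pi^\perp(\Tr_1G)\Pi^\perp=\sigma' .
$$
It contains $\sigma'\otimes|0\ra\la0|+|0\ra\la0|\otimes\sigma'$. We claim that $\Tr(GL^0)$ attains its minimum on $\cG$.

All the operators in the inequality
$$
\Lambda^\perp H_2\le c_3(\Pi^\perp H\otimes I+I\otimes\Pi^\perp H)
$$
are diagonal in the Hermite basis, where it is immediate. It shows that $\Tr(G\Lambda^\perp H_2)$ is bounded on $\cG$. By \eqref{Coerc}, $\Tr(GL^0)\ge\frac\kappa2\Tr(G\Lambda)-c_4$. Thus $\Tr(G_nH_2)$ is bounded along a minimizing sequence $(G_n)$. Moreover
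$$
H_2\mathbf 1_{H_2>2r}\le2(H\mathbf 1_{H>r}\otimes I+I\otimes H\mathbf 1_{H>r}),
$$
and $\mathbf 1_{H>r}\le\Pi^\perp$ for large $r$. For such $r$,
$$
\sup_n\Tr(G_nH_2\mathbf 1_{H_2>2r})\le4\Tr(\sigma'H\mathbf 1_{H>r}),
$$
which tends to $0$ as $r\to\infty$. Since $\mathbf 1_{H_2\le2r}$ has finite rank, a subsequence of $H_2^{1/2}G_nH_2^{1/2}$ converges in trace norm. Along it, $G_n$ converges to some $G\in\cG$, and $\Tr(G_nL^0)\to\Tr(GL^0)$. This proves the claim.

The problem is invariant under the exchange of the two factors. By averaging, we may choose the minimizer $G$ so that $\Tr_1G=\Tr_2G=:\rho$.

\subsection{Step 4: the optimal couplings}

For $\theta\in\bC$ with $|\theta|\le1$, set
$$
F_\theta:=\gamma^{-1}\big(G+|0,0\ra\la0,0|+|\Xi\ra\la\Xi|+\theta|0,0\ra\la\Xi|+\bar\theta|\Xi\ra\la0,0|\big),
$$
where $\gamma:=\Tr G+1+\|\Xi\|^2$. These are distinct density operators. Both partial traces of $|0,0\ra\la\Xi|$ vanish, because $|0\ra\perp\fE$. Hence $F_\theta\in\cC(R,R)$, where
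$$
R:=\gamma^{-1}(\rho+\rho_0)\in\cD_2,\qquad\rho_0:=|0\ra\la0|+\Tr_2|\Xi\ra\la\Xi| .
$$

Let $F\in\cC(R,R)$ be arbitrary, and let $\Sigma$ be the projection on $\cK^\perp$. Since $\cK\subset\fE_0\otimes\fE_0$, one has $(\Pi^\perp\otimes I)\Sigma=\Pi^\perp\otimes I$, and likewise in the second factor. Therefore $\gamma\Sigma F\Sigma\in\cG$. Using $L^0\cK=\{0\}$ and the minimality of $G$, we find
$$
\Tr(FL^0)=\Tr(\Sigma F\Sigma L^0)\ge\gamma^{-1}\Tr(GL^0)=\Tr(F_\theta L^0).
$$
On $\cC(R,R)$ one has $\Tr(FL^0)=2\Tr(RA^0)-\Tr(FW)$. Hence every $F_\theta$ maximizes $\Tr(FW)$, and is optimal.

It remains to compare $R$ with $\sigma$. For any bounded $T\ge0$, the triangle inequality for $\|T^{1/2}\cdot\|$ gives
$$
T\le2\Pi^\perp T\Pi^\perp+2\|T\|\Pi,\qquad\Pi^\perp T\Pi^\perp\le2T+2\|T\|\Pi .
$$
Since $\Pi^\perp\rho\Pi^\perp=\Pi^\perp\sigma\Pi^\perp$, this yields $\sigma\le4\rho+c_5\Pi$ and $\rho\le4\sigma+c_5\Pi$. As $\Xi$ is invertible, $c_6^{-1}\Pi\le\rho_0\le c_6\Pi$. Therefore $c^{-1}\sigma\le R\le c(\sigma+\Pi)$ for some $c>0$. If $\sigma$ is a Gibbs state, $\Pi$ is bounded by a multiple of $\sigma$. This completes the proof.

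\section{An Example}\label{S-Ex}

We show that the potentials are necessarily unbounded for the simplest transport map, a dilation. Let $\psi_z:=\tau_z|0\ra$ be the coherent state centered at $z\in\bR^{2d}$. Let $\mu$ be a centered probability measure on $\bR^{2d}$ with finite second moment and unbounded support. For $\lambda>0$ with $\lambda\ne1$, set
$$
F:=\int|\psi_z\ra\la\psi_z|\otimes|\psi_{\lambda z}\ra\la\psi_{\lambda z}|\,\mu(dz),
$$
and let $R$ and $S$ be the marginals of $F$. If $\mu$ is an isotropic Gaussian, these are Gibbs states at different temperatures.

For $\cA:=\frac\lambda2(H-d\hbar)$ and $\cB:=\frac1{2\lambda}(H-d\hbar)$, the uncertainty inequality gives
$$
L=\tfrac12\sum_j\big(\lambda^{1/2}Z_j\otimes I-\lambda^{-1/2}I\otimes Z_j\big)^2-\tfrac{d\hbar}2(\lambda+\lambda^{-1})\ge0,
$$
and $L[\psi_z\otimes\psi_{\lambda z}]=0$ for all $z$. By \eqref{Gap}, both $F$ and $(\cA,\cB)$ are optimal. Equation \eqref{Bren} holds with $\nq\cA=\lambda Z$.

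Suppose that the supremum in \eqref{Dual} were attained by a bounded pair $(A,B)$. Theorem \ref{T-Pot} (2) would give $C[\Psi]\le(\|A\|+\|B\|)\|\Psi\|^2$ on $\cJ[F]$, and hence on $\Ker(F)^\perp$ by lower semicontinuity. But this space contains $\psi_z\otimes\psi_{\lambda z}$ for every $z$ in the support of $\mu$, and
$$
C[\psi_z\otimes\psi_{\lambda z}]=(1-\lambda)^2|z|^2+2d\hbar
$$
is unbounded there. Thus Theorem 2.6 (1) of \cite{CGP} does not apply to these densities.

\appendix

\section{Marginals and Quadratic Forms}

\begin{Lem}\label{L-App}
Let $R,S$ be density operators, let $F\in\cC(R,S)$, and let $\cA,\cB$ be self-adjoint and bounded below in closed subspaces of $\fH$.

\noindent
(a) If $\Psi\in\cJ[F]$ and $\phi,f\in\fH$, then $\Psi_f\in\cJ[R]$ and $\Psi^\phi\in\cJ[S]$, with
$$
\|\Psi_f\|_R\le\|\Psi\|_F\|f\|,\qquad\|\Psi^\phi\|_S\le\|\Psi\|_F\|\phi\| .
$$
In particular $\cJ[F]\subset\fH_R\otimes\fH_S$.

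\noindent
(b) The space $\Ran R$ is dense in $\cJ[R]$. If $0\le T\le R$, then $T=R^{1/2}ER^{1/2}$ for some operator $0\le E\le I$ on $\fH_R$, and $\|(R-T)u\|_R^2\le\la u,(R-T)u\ra$ for all $u\in\fH$. The same holds for $F$ in place of $R$.

\noindent
(c) One has $\Tr(F(\cA\otimes I))=\Tr(R\cA)$, and $(\cA\otimes I)[\Phi]=\sum_k\cA[\Phi_{f_k}]$ for every orthonormal basis $(f_k)$ of $\fH$.

\noindent
(d) If $D_1$ and $D_2$ are form cores for $\cA$ and $\cB$, then $D_1\odot D_2$ is dense in $\cQ(\cA\otimes I)\cap\cQ(I\otimes\cB)$, the form domain of $\cA\otimes I+I\otimes\cB$.
\end{Lem}

\begin{proof}
(a) One has
$$
|\la\phi,\Psi_f\ra|\le\|\Psi\|_F\|\Fh(\phi\otimes f)\|\le\|\Psi\|_F\|f\|\,\|R^{1/2}\phi\| .
$$
By the Riesz theorem, $\Psi_f\in\Ran R^{1/2}$ with the stated bound. The other slice is treated in the same way.

(b) The map $R^{1/2}:\fH_R\to\cJ[R]$ is unitary, and sends the dense subspace $\Ran R^{1/2}$ onto $\Ran R$. The bound $|\la u,Tv\ra|\le\|R^{1/2}u\|\|R^{1/2}v\|$ defines $E$. The last inequality follows from $(I-E)^2\le I-E$.

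(c) Both identities are clear for bounded operators on $\fH$. Apply them to the operator equal to $\min(\cA,n)$ on $\fH_\cA$ and to $n$ on $\fH_\cA^\perp$, and use monotone convergence.

(d) Any $\Phi$ in the form domain is the limit, in form norm, of the vectors $(\mathbf 1_{\cA\le n}\otimes\mathbf 1_{\cB\le n})\Phi$. On the range of each of these projections, the form norm is equivalent to the Hilbert norm. Hence $\cQ(\cA)\odot\cQ(\cB)$ is dense. It remains to approximate each factor by elements of $D_1$ or $D_2$.
\end{proof}

\end{document}
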